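\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}

\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fy}{\mathfrak y}
\newcommand{\eR}{\varepsilon_R}
\newcommand{\eS}{\varepsilon_S}
\newcommand{\iR}{\iota_R}
\newcommand{\iS}{\iota_S}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pt}{\langle t\rangle}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
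\DeclareMathOperator{\height}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{The Gorenstein property of connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13H10; Secondary 13C40, 13D45}
\keywords{Connected sum, fiber product, Gorenstein ring, dualizing complex,
local cohomology, complete intersection.}

\begin{abstract}
Ananthnarayan, Avramov, and Moore proved that a connected sum $R\#_TS$ of
Gorenstein local rings is Gorenstein when $T$ is Cohen-Macaulay of the same
dimension and the sum is formed along the canonical module of $T$. We give a
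necessary and sufficient condition for $R\#_TS$ to be Gorenstein that needs
none of these hypotheses. It has two parts: linking maps in local cohomology
are nondegenerate, and the defining diagram has an orientation. When only
the hypothesis on $T$ is dropped, the second part follows from the first if
$T$ is Cohen-Macaulay in codimension two, and this is sharp. Over
Cohen-Macaulay rings $T$ we classify the Gorenstein sums of Gorenstein rings
along annihilator ideals, and we prove a converse to the original theorem.
A criterion for the complete intersection property is extended to singular
rings $T$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines when a connected sum of local rings is Gorenstein.

Connected sums were defined by Ananthnarayan, Avramov, and Moore \cite{AAM}.
The data are surjections $\eR\colon R\to T$ and $\eS\colon S\to T$ of local
rings, with kernels $I$ and $J$, and embeddings $\iR\colon V\to R$ and
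$\iS\colon V\to S$ of a $T$-module, with $\eR\iR=\eS\iS$. The ring
$Q=R\#_TS$ is the quotient of $R\times_TS$ by the diagonal copy of $V$. The
main theorem of that paper, \cite[2.8]{AAM}, says that if $Q\ne0$, then $Q$ is
Gorenstein under three hypotheses:
\begin{enumerate}[\quad\rm(a)]
\item $R$ and $S$ are Gorenstein of dimension $d$;
\item $T$ is Cohen-Macaulay of dimension $d$;
\item $\iR(V)=(0:_RI)$ and $\iS(V)=(0:_SJ)$.
\end{enumerate}
Later work treats sums over a field \cite{ACLY}, sums of face rings
\cite{MM}, and graded artinian sums over Gorenstein algebras
\cite{Al,IMMSW,IMS}. As far as we know, the Gorenstein property has been
obtained in that work only under (a), (b), and (c). The case $V=0$, in which
$Q$ is a fiber product, has been studied separately; see \cite{Og2},
\cite[1.8]{AAM}, and \cite{EGI}.

In Theorem \ref{main} we remove all three hypotheses: \emph{$Q$ is Gorenstein
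if and only if its diagram is nondegenerate and orientable}. Nondegeneracy
expresses the Cohen-Macaulay property of $Q$ through linking maps, which go
from the local cohomology of $V$ to that of $T$. An orientation is a pair of
meromorphic forms, one on $R$ and one on $S$, that satisfy matching
conditions in codimension at most one.

The criterion takes a simpler form when one hypothesis is removed at a time.

Suppose that (a) and (c) hold. In Theorem \ref{codim2} we prove that if $T$
is Cohen-Macaulay \emph{in codimension two}, then $Q$ is Gorenstein if and
only if it is Cohen-Macaulay. The proof deforms $Q$ into its canonical module
through line bundles on an open subset of $\Spec Q$. Corollary \ref{half}
shows that (b) is necessary if the depth of $T$ is locally greater than half
the dimension. Face rings of the projective plane and of lens spaces show
that neither ``two'' nor ``half'' can be lowered. In particular, (b) is not
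necessary in general, and it cannot simply be omitted.

Suppose that (a) and (b) hold. Condition (c) can be met only if some
isomorphism $\varphi\colon(0:I)\to(0:J)$ has $\eR-\eS\varphi=0$, and often
there is none. Theorem \ref{classification} shows that, for any $\varphi$,
the sum along the kernel of $\eR-\eS\varphi$ is Gorenstein if and only if the
cokernel of this map is maximal Cohen-Macaulay. It also shows that every
Gorenstein sum along annihilator ideals arises in this way. Thus, two artinian
Gorenstein rings have a Gorenstein connected sum over \emph{every} common
proper quotient.

When (b) and (c) hold and $V$ is a canonical module for $T$, Theorem
\ref{converse} shows that (a) is necessary. Finally, Theorem \ref{ci}
extends the description of complete intersection sums in \cite[8.3]{AAM} from
regular rings $T$ to arbitrary ones. It has a hypothesis on the generators of
$I$ and $J$, which is automatic for non-trivial sums over regular rings.

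\section{Linking maps}

Local rings are commutative and noetherian.
\emph{The following notation is used throughout the paper.}

\begin{subsec}\label{setup}
We are given a commutative diagram
\begin{equation}\label{diagram}
\begin{gathered}
\xymatrixrowsep{0.6pc}\xymatrixcolsep{2pc}
\xymatrix{
&R\ar[dr]^{\eR}\\
V\ar[ur]^{\iR}\ar[dr]_{\iS}&&T\\
&S\ar[ur]_{\eS}}
\end{gathered}
\end{equation}
Here $(R,\fr,k)$, $(S,\fs,k)$, and $(T,\ft,k)$ are local rings, and $\eR$,
$\eS$ are surjective ring homomorphisms with kernels $I$, $J$. Also, $V$ is a
$T$-module, and $\iR$, $\iS$ are injective and linear over $R$, $S$
respectively. The fiber product
\[
P=R\times_TS=\{(r,s)\in R\times S\mid\eR(r)=\eS(s)\}
\]
is a local ring, by \cite[1.2]{AAM}; let $\fm$ be its maximal ideal.

We identify $I$, $J$, and $V$ with the ideals $I\times0$, $0\times J$, and
$\{(\iR(v),\iS(v))\}$ of $P$. Any two of them intersect in zero. Thus, each
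embeds in the quotient of $P$ by either of the others, and we use the same
letter for its image. One has $P/J=R$ and $P/I=S$. The \emph{connected sum}
is
\[
Q=R\#_TS=P/V\,.
\]
We assume $Q\ne0$, write $\fq$ for its maximal ideal, and set $d=\dim Q$.

In $Q$ one has $IJ=0$, $Q/J=R/V$, and $Q/I=S/V$. Since $J$ embeds in $Q$,
\begin{equation}\label{annihilator}
(0:_QJ)\quad\text{is the image of}\quad\{(r,s)\in P\mid sJ=0\}\,,
\end{equation}
and similarly for $(0:_QI)$.

If $R$ and $S$ are Cohen-Macaulay of the same dimension and $I\ne0$, then
that dimension is $d$, because $\dim R=\dim I\le\dim Q\le\dim P=\dim R$.
\end{subsec}

\begin{subsec}\label{full}
The diagram is \emph{full} if $\iR(V)=(0:_RI)$ and $\iS(V)=(0:_SJ)$.

In a full diagram $I\ne0\ne J$, as otherwise $V$ contains a unit of $P$. If
$(r,s)\in P$ has $sJ=0$, then $s=\iS(v)$ for some $v$, so $(r,s)$ is in
$I+V$. Thus, \eqref{annihilator} gives
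\[
(0:_QJ)=I\quad\text{and}\quad(0:_QI)=J\,.
\]
\end{subsec}

\begin{subsec}\label{linking}
Write $\HH^i(-)$ for local cohomology with support in $\fm$. The complex
\[
0\lra V\xrightarrow{\,(\iR,\iS)\,}R\oplus S\xrightarrow{\,\eR-\eS\,}T\lra0\,,
\]
placed in degrees $-1,0,1$, has $Q$ in degree $0$ as its only cohomology.
Let $L^i$, $M^i$, and $N^i$ be the left, middle, and right cohomology modules
of the complex
\[
0\lra\HH^i(V)\lra\HH^i(R)\oplus\HH^i(S)\lra\HH^i(T)\lra0\,.
\]
They form the second page of the hypercohomology spectral sequence that
converges to $\HH^*(Q)$. Its only remaining differentials are homomorphisms
\[
\lambda^i\colon L^{i+1}\lra N^i\,,
\]
which we call the \emph{linking maps}. The diagram is \emph{nondegenerate} if
for every $i<d$ one has $M^i=0$, the map $\lambda^i$ is injective, and the
map $\lambda^{i-1}$ is surjective.

When $R$ and $S$ are Cohen-Macaulay of dimension $d$, nondegeneracy says that
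\begin{equation}\label{nondeg}
\begin{gathered}
\lambda^i\colon\HH^{i+1}(V)\to\HH^i(T)\text{ is bijective for }i\le d-2,\\
\text{and }\lambda^{d-1}\text{ is injective.}
\end{gathered}
\end{equation}
\end{subsec}

\begin{lemma}\label{cm}
The ring $Q$ is Cohen-Macaulay if and only if the diagram is nondegenerate.
\end{lemma}

\begin{proof}
The spectral sequence gives a filtration of $\HH^i(Q)$ whose factors are
$\Ker\lambda^i$, $M^i$, and $\Coker\lambda^{i-1}$.
\end{proof}

\section{Orientations}

In this section we assume that $R$ and $S$ have dualizing complexes. No
generality is lost: the completed diagram has this property, and its
connected sum is the completion of $Q$.

\begin{subsec}\label{residual}
Let $D_R$ be the minimal injective dualizing complex of $R$, shifted so that
$D_R^i$ is the direct sum of the injective hulls $E_R(R/\fp)$ with
$\dim R/\fp=d-i$. Define $D_S$ in the same way. The subcomplexes
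$(0:_{D_R}I)$ and $(0:_{D_S}J)$ are dualizing complexes of $T$ of the same
form. By the uniqueness of such complexes, see \cite[V.3.1, VI.1.1]{Ha}, we may
choose an isomorphism of complexes
\[
\varphi\colon(0:_{D_R}I)\lra(0:_{D_S}J)\,.
\]
Glue along it to get a complex of $P$-modules, with differential $\partial$:
\[
D=(D_R\oplus D_S)/\{(x,-\varphi(x))\mid x\in(0:_{D_R}I)\}\,.
\]
We view $D_R$ and $D_S$ as subcomplexes of $D$, so that $D=D_R+D_S$.
\end{subsec}

Dualizing complexes over fiber products go back to Ogoma \cite{Og1}. We prove
the form of the result that is needed here.

\begin{lemma}\label{dualizing}
The complex $D$ is a dualizing complex of $P$, and $D^i$ is the direct sum of
the modules $E_P(P/\fp)$ with $\dim P/\fp=d-i$. Furthermore, $(0:_DJ)=D_R$
and $(0:_DI)=D_S$.
\end{lemma}

\begin{proof}
Let $E$ be the direct sum in the statement, and set $E'=(0:_EJ)$ and
$E''=(0:_EI)$. As $E$ is injective and $I\cap J=0$, one has $E=E'+E''$.

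Choose isomorphisms $\alpha\colon D_R^i\to E'$ and
$\beta\colon D_S^i\to E''$. The automorphism $\beta\varphi\alpha^{-1}$ of
$E'\cap E''$ extends to an automorphism of an injective hull over $R$. That
hull is a direct summand of $E'$, so the map extends to an automorphism of
$E'$. After composing $\alpha$ with it, we have $\alpha=\beta\varphi$ on
$(0:_{D_R^i}I)$. Now $\alpha$ and $\beta$ induce an isomorphism $D^i\to E$
that takes $D_R^i$ onto $E'$ and $D_S^i$ onto $E''$.

The exact sequence $0\to(0:_{D_R}I)\to D_R\oplus D_S\to D\to0$ shows that $D$
has finite cohomology. It is a bounded complex of injectives, and
$\Hom_P(k,D)$ is $k$ in degree $d$, so $D$ is dualizing by \cite[V.3.4]{Ha}.
\end{proof}

\begin{subsec}\label{orientation}
Set $W_R=\{x\in D_R^0\mid\partial x=0,\ \iR(V)x=0\}$, and define $W_S$
similarly. An \emph{orientation} of the diagram is a pair
$(f,g)\in D_R^0\times D_S^0$ such that, in $D$:
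\begin{enumerate}[\quad\rm(O1)]
\item $\partial f=\partial g$, and $\iR(v)f=\iS(v)g$ for all $v\in V$;
\item $rf\ne0$ for every non-zero $r\in I$;
\item $W_R=\{rf-sg\mid(r,s)\in P,\ sJ=0\}$ and\\
$W_S=\{rf-sg\mid(r,s)\in P,\ rI=0\}$.
\end{enumerate}
The diagram is \emph{orientable} if it has an orientation.

If the diagram is full and (O1) holds, then by \ref{full} condition (O3) reads
\begin{equation}\label{fullO3}
W_R=If\quad\text{and}\quad W_S=Jg\,.
\end{equation}
If $R$ is Gorenstein of dimension $d$, then $D_R$ is a minimal injective
resolution of $R$. In that case $f$ is an element of the total ring of
fractions, $\partial f$ is its polar part, and $W_R=(0:_RV)$.
\end{subsec}

\begin{theorem}\label{main}
The ring $R\#_TS$ is Gorenstein if and only if the diagram \eqref{diagram} is
nondegenerate and orientable.
\end{theorem}

The theorem holds for each choice of $\varphi$. It rests on the following
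test for an element to generate a canonical module.

\begin{lemma}\label{key}
Let $Q$ be a Cohen-Macaulay local ring with canonical module $\omega$, and
let $I$ and $J$ be ideals with $IJ=0$. If $\theta\in\omega$ satisfies
\[
I\cap\ann\theta=0\,,\quad(0:_\omega I)=(0:_QI)\theta\,,
\quad\text{and}\quad(0:_\omega J)=(0:_QJ)\theta
\]
locally at every prime of height at most one, then $q\mapsto q\theta$ is an
isomorphism $Q\to\omega$.
\end{lemma}

\begin{proof}
Suppose $\dim Q=0$. By Matlis duality the annihilator of $(0:_\omega I)$ is
$I$. As this module lies in $Q\theta$, we get $\ann\theta\subseteq I$, hence
$\ann\theta=0$. The modules $Q$ and $\omega$ have the same length, so
$\omega=Q\theta$.

In any dimension, it follows that $Q\to\omega$ is injective. Both modules are
maximal Cohen-Macaulay, so the associated primes of the cokernel have height
at most one. Thus, we may assume $\dim Q=1$.

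Set $J'=(0:_Q(0:_QJ))$. From $IJ=0$ we get
$J\subseteq J'\subseteq(0:_QI)$, so there is an exact sequence
\[
0\lra(0:_QI)/J'\xrightarrow{\ \theta\ }\omega/J'\theta
\lra\omega/(0:_\omega I)\lra0\,.
\]
The ideal $J'$ is an annihilator, so $Q/J'$ embeds in a free module. The
module on the right embeds in a direct sum of copies of $\omega$. Thus,
$\omega/J'\theta$ is zero or maximal Cohen-Macaulay, and so
$\Ext^1_Q(\omega/J'\theta,\omega)=0$.

Pick $x\in\omega$. The homomorphism $J'\theta\to\omega$ given by
$j\theta\mapsto jx$ extends to an endomorphism of $\omega$, and this is
multiplication by some $q\in Q$. Therefore $x-q\theta$ lies in
$(0:_\omega J)$, which is contained in $Q\theta$. It follows that
$x\in Q\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{main}}]
By Lemma \ref{cm} we may assume that $Q$ is Cohen-Macaulay. By Lemma
\ref{dualizing}, the complex $\Hom_P(Q,D)$ is dualizing for $Q$ and starts in
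degree $0$. Thus, a canonical module for $Q$ is given by
\begin{equation}\label{omega}
\omega=\{x\in D^0\mid\partial x=0,\ Vx=0\}\,.
\end{equation}
The same lemma yields $(0:_\omega J)=W_R$ and $(0:_\omega I)=W_S$.

Every element of $D^0$ has the form $\theta=f-g$ with
$(f,g)\in D_R^0\times D_S^0$, and then $(r,s)\theta=rf-sg$ for $(r,s)\in P$.
Condition (O1) says that $\theta$ is in $\omega$. When it holds,
\eqref{annihilator} shows that (O2) and (O3) are the three equalities in
Lemma \ref{key}.

If $Q$ is Gorenstein, then a basis of $\omega$ satisfies these equalities, so
it gives an orientation. Conversely, if $(f,g)$ is an orientation, then Lemma
\ref{key} yields
\begin{equation}\label{generator}
\omega=Q\cdot(f-g)\cong Q\,.\qedhere
\end{equation}
\end{proof}

The proof shows that (O2) and (O3) need only be checked at the primes of $Q$
of height at most one.

\section{Sums of Gorenstein rings}

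\emph{In this section $R$ and $S$ are Gorenstein of dimension $d$ and the
diagram is full.} No condition is imposed on $T$ unless it is stated.

\begin{theorem}\label{codim2}
Assume that $\depth T_\fp=\dim R_\fp$ holds for every $\fp\in\Spec T$ with
$\dim R_\fp\le2$. The following conditions are then equivalent.
\begin{enumerate}[\quad\rm(i)]
\item The ring $R\#_TS$ is Gorenstein.
\item The ring $R\#_TS$ is Cohen-Macaulay.
\item The linking map $\lambda^i\colon\HH^{i+1}(V)\to\HH^i(T)$ is bijective
for $i\le d-2$, and $\lambda^{d-1}$ is injective.
\end{enumerate}
\end{theorem}

\begin{remark}\label{recover}
The map $\HH^d(V)\to\HH^d(R)$ is the Matlis dual of the natural map
$R\to\Hom_R(V,R)=\End_T(V)$. Thus, the source of $\lambda^{d-1}$ is zero when
$\End_T(V)=T$.

If $T$ is Cohen-Macaulay of dimension $d$, then $V$ is a canonical module for
$T$. In that case $\End_T(V)=T$, and $\HH^{i+1}(V)=0=\HH^i(T)$ for $i\le d-2$.
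So (iii) holds trivially, and one recovers \cite[2.8]{AAM}.
\end{remark}

The proof of the theorem uses a lifting argument of the kind found in
Grothendieck's local Lefschetz theory \cite{SGA}. It needs a special case of
his finiteness theorem; see \cite[9.5.2]{BS}.

\begin{subsec}\label{finiteness}
Let $A$ be a Cohen-Macaulay quotient of a regular ring, $\fy$ an ideal of $A$,
and $N$ a finite $A$-module that is free at each prime not containing $\fy$.
The $A$-module $\HH^i_\fy(N)$ is then finite for $i<\height\fy$.
\end{subsec}

\begin{proof}[Proof of Theorem \emph{\ref{codim2}}]
By Lemma \ref{cm} and \eqref{nondeg}, it suffices to deduce (i) from (ii).

Let $Y\subseteq\Spec P$ be the support of $\bigoplus_{i\ge1}\Ext^i_R(T,R)$.
It consists of the primes of $T$ with $\depth T_\fp<\dim R_\fp$. The
hypothesis on $T$ says that $Y$ is empty or $\dim Y\le d-3$. This condition
survives completion, so we may assume that $P$ is complete. Set
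$U=\Spec Q\smallsetminus Y$, and let $\omega$ be the canonical module
\eqref{omega}.

The map $\varphi$ in \ref{residual} restricts to an isomorphism
$(0:_RI)\to(0:_SJ)$. Hence $\iS=\varphi\iR u$ for some automorphism $u$ of
$V$. Let $B$ be the $T$-subalgebra of $\End_T(V)$ generated by $u$. It is
commutative and finite over $T$, and it contains $u^{-1}$ because $u^{-1}$ is
integral over $T$. For $\fp\in\Spec T\smallsetminus Y$ the module $V_\fp$ is
canonical for the Cohen-Macaulay ring $T_\fp$. Thus, $T\to B$ is bijective
off $Y$.

\emph{Step 1. A description of $\omega$ on $U$.} Consider the $P$-module
\[
F_1=\{(f,g)\in R\oplus S\mid\eR(f)=u\,\eS(g)\text{ in }B\}\,.
\]
Its elements satisfy (O1), so $(f,g)\mapsto f-g$ induces a homomorphism
$F_1\otimes_PQ\to\omega$. We claim that it is bijective at each $\fp\in U$.

If $T_\fp=0$, then $V_\fp=0$ and one of $R_\fp$, $S_\fp$ is zero, and both
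modules localize to the other one. Otherwise, lift $u$ to a unit $f$ of
$R_\fp$. The pair $(f,1)$ is a basis of $(F_1)_\fp$ over $P_\fp$. The ideal
$I_\fp$ is unmixed of height zero in the Gorenstein ring $R_\fp$, so
\[
(W_R)_\fp=(0:(0:I_\fp))=I_\fp=I_\fp f\,.
\]
Likewise, $(W_S)_\fp=J_\fp$. By \eqref{fullO3}, the pair $(f,1)$ is an
orientation of the localized diagram, so the claim follows from
\eqref{generator}.

If $Y$ is empty, then we may take $\fp=\fm$, and the proof is finished. From
now on assume that $Y$ is not empty.

\emph{Step 2. A family of line bundles.} Let $P\pt$ be the semilocal ring
obtained from $P[t]$ by inverting the elements outside
$(\fm,t)\cup(\fm,t-1)$. For a $P$-module $M$ set $M\pt=M\otimes_PP\pt$. The
element $u_t=1+t(u-1)$ of $B\pt$ is a unit modulo $t$ and modulo $t-1$. Since
$t(t-1)$ is in the Jacobson radical of $B\pt$, it follows that $u_t$ is a
unit. Set
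\[
F=\Ker\big(R\pt\oplus S\pt\xrightarrow{\ \eR-u_t\eS\ }B\pt\big)\,.
\]
At the primes of $P\pt$ that do not lie over $Y$, the target equals $T\pt$ and
the map is surjective. At such a prime $F$ is free of rank one: where $T\pt$
is zero $F$ equals $P\pt$, and elsewhere a basis is $(f,1)$, with $f$ a lift
of $u_t$. The elements $t$ and $t-1$ are regular on $T\pt$. Therefore, off $Y$
the module $F/tF$ is identified with $P$, and $F/(t-1)F$ with $F_1$.

Set $A=Q\pt$, and let $\mathcal U\subseteq\Spec A$ be the preimage of $U$.
The module $F\otimes_PQ$ defines a line bundle $\mathcal F$ on $\mathcal U$.
Set $G_0=Q$ and $G_1=\omega$. By Step 1, for $c=0,1$ there is an exact
sequence of sheaves on $\mathcal U$:
\[
0\lra\mathcal F\xrightarrow{\ t-c\ }\mathcal F\lra\widetilde{G_c}|_U\lra0\,.
\]

\emph{Step 3. Comparison of the two fibers.} The modules $G_c$ are maximal
Cohen-Macaulay over $Q$, and the complement of $U$ has codimension at least
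$3$. Thus, $\HH^0(U,\widetilde{G_c})=G_c$ and $\HH^1(U,\widetilde{G_c})=0$.
With $G=\HH^0(\mathcal U,\mathcal F)$ and $H=\HH^1(\mathcal U,\mathcal F)$, we
obtain exact sequences of $A$-modules
\[
0\lra G\xrightarrow{\ t-c\ }G\lra G_c\lra H\xrightarrow{\ t-c\ }H\lra0\,.
\]
The complement of $\mathcal U$ also has codimension at least $3$, so $G$ and
$H$ are finite by \ref{finiteness}. One has $H=t(t-1)H$, so Nakayama's Lemma
gives $H=0$. Therefore $G/(t-c)G\cong G_c$.

Set $\fn_c=(\fq,t-c)A$. The module $G_{\fn_0}$ is cyclic, because $G/tG\cong Q$.
The element $t-1$ is regular on $A$ and on $G$, and $G/(t-1)G\cong\omega$, so
$G_{\fn_1}$ is a canonical module for $A_{\fn_1}$ by \cite[3.1.16]{BH}. The
prime $\fq A$ is contained in both $\fn_0$ and $\fn_1$. Hence the
Cohen-Macaulay ring $A_{\fq A}$ has a cyclic canonical module, and so is
Gorenstein. It is faithfully flat over $Q$, so $Q$ is Gorenstein.
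\end{proof}

Duality now restricts the rings $T$ over which a Gorenstein sum can be
formed. The isomorphisms used below are known from liaison theory, see
Schenzel \cite{Sc}, and the comparison of depth with half the dimension
follows Hartshorne and Ogus \cite{HO}.

\begin{corollary}\label{half}
Assume that $\depth T_\fp>\frac12\dim R_\fp$ holds for every $\fp\in\Spec T$
with $\dim R_\fp>0$. The ring $R\#_TS$ is then Gorenstein if and only if $T$
is Cohen-Macaulay.
\end{corollary}

\begin{proof}
The assumption implies $\dim T=d$, and also the hypothesis of Theorem
\ref{codim2}. The ``if'' part is Remark \ref{recover}.

Suppose that $Q$ is Gorenstein and that the set $Y$ in the preceding proof is
not empty. At a minimal element $\fp$ of $Y$ one has $I_\fp\ne0$, so
$Q_\fp\ne0$. After localizing at $\fp$ we may assume that $K^i=\Ext^i_R(T,R)$
has finite length for $i\ge1$. We then have $d\ge3$, and $n=\depth T$
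satisfies $2\le n<d$.

The spectral sequence with terms $\HH^p(K^q)$ converges to the local
cohomology of the dualizing complex $\Hom_R(T,D_R)$, which is concentrated in
degree $d$. As $K^0=V$, it gives $K^i\cong\HH^{i+1}(V)$ for $1\le i\le d-2$.
Composing with the linking maps, we get
\[
K^i\cong\HH^i(T)\quad\text{for}\quad1\le i\le d-2\,.
\]
The Matlis dual of $K^i$ is $\HH^{d-i}(T)$. For $i=1$ we conclude that
$\HH^{d-1}(T)=0$, so $n\le d-2$. For $i=n$ we then get $\HH^{d-n}(T)\ne0$.
Thus $n\le d-n$, which contradicts the assumption.
\end{proof}

\section{Sums over Cohen-Macaulay rings}

Next we keep the hypotheses of \cite[2.8]{AAM} on the three rings, and let
$V$ vary.

\begin{subsec}\label{discrepancy}
Let $R$ and $S$ be Gorenstein and $T$ Cohen-Macaulay, all of dimension $d$.
Fix surjections $\eR$ and $\eS$ with $I\ne0\ne J$.

Both $(0:_RI)$ and $(0:_SJ)$ are canonical modules for $T$. For each
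isomorphism $\varphi\colon(0:_RI)\to(0:_SJ)$ of $T$-modules, set
\[
\delta_\varphi=\eR-\eS\varphi\colon(0:_RI)\lra T\,.
\]
Let $V$ be $\Ker\delta_\varphi$, let $\iR$ be the inclusion, and let $\iS$ be
the restriction of $\varphi$. These data form a diagram \eqref{diagram}; write
$Q_\varphi$ for its connected sum. The diagram is full if and only if
$\delta_\varphi=0$.
\end{subsec}

An \emph{annihilator ideal} is one of the form $(0:K)$. In an artinian
Gorenstein ring every ideal is of this form.

\begin{theorem}\label{classification}
In the situation of \emph{\ref{discrepancy}} the following hold.
\begin{enumerate}[\quad\rm(1)]
\item The ring $Q_\varphi$ is Gorenstein if and only if
$\Coker\delta_\varphi$ is Cohen-Macaulay of dimension $d$.
\item If a connected sum $R\#_TS$ is Gorenstein, and $\iR(V)$ and $\iS(V)$
are annihilator ideals, then it equals $Q_\varphi$, as a quotient of $P$, for
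some $\varphi$.
\end{enumerate}
In particular, when $d=0$ the Gorenstein connected sums of $R$ and $S$ over
$T$ are exactly the rings $Q_\varphi$.
\end{theorem}

The element $\theta$ in the proof corresponds to the difference of Macaulay
dual generators in \cite[4.6]{IMS}. That result concerns graded artinian
algebras with $T$ Gorenstein and $\delta_\varphi=0$.

\begin{proof}
The ring $P$ is Cohen-Macaulay of dimension $d$, by \cite[1.7]{AAM}. Two
choices of $\varphi$ differ by a unit of $T$, so each one extends to an
isomorphism of complexes as in \ref{residual}. Lemma \ref{dualizing} does not
involve $V$. Since $\Ext^1_R(T,R)=0$, it shows that a canonical module for $P$
is given by
\[
\omega_P=(R\oplus S)/\{(w,-\varphi(w))\mid w\in(0:_RI)\}\,.
\]
If a connected sum $Q=P/V$ is Cohen-Macaulay, then
$\omega_Q=(0:_{\omega_P}V)$ is a canonical module for $Q$.

(1) Set $Q=Q_\varphi$ and $C=\Coker\delta_\varphi$. Let $\theta\in\omega_P$ be
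the class of $(1,-1)$. Its annihilator consists of the pairs $(w,\varphi(w))$
that lie in $P$, so $P\theta\cong Q$. The map $(r,s)\mapsto\eR(r)+\eS(s)$
induces an isomorphism $\omega_P/P\theta\cong C$. Thus, there is an exact
sequence
\[
0\lra Q\xrightarrow{\ \theta\ }\omega_P\lra C\lra0\,.
\]
The inclusions $(0:_RI)\subseteq\fr$ and $(0:_SJ)\subseteq\fs$ imply $C\ne0$
and $\theta\notin\fm\omega_P$.

If $C$ is maximal Cohen-Macaulay over $P$, then so is $Q$. The modules
$P\theta\subseteq\omega_Q$ have the same length at each minimal prime of $P$.
Their quotient is a submodule of $C$, so it is zero, and $Q$ is Gorenstein.

Conversely, let $Q$ be Gorenstein. The cyclic module $\omega_Q$ contains
$\theta$, and $\theta\notin\fm\omega_Q$, so $\omega_Q=P\theta$. Dualizing the
exact sequence $0\to V\to P\to Q\to0$ of maximal Cohen-Macaulay modules, we
get $C\cong\Hom_P(V,\omega_P)$. This module is maximal Cohen-Macaulay.

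(2) Fix any $\varphi$, and let the class $\theta$ of $(a,-b)\in R\oplus S$
generate $\omega_Q$. The module $\omega_P/\omega_Q$ embeds in a direct sum of
copies of $\omega_P$. The module $\omega_Q/I\theta\cong S/V$ embeds in a free
$S$-module, since $V$ is an annihilator ideal of $S$. Thus, every associated
prime of $\omega_P/I\theta$ is minimal in $P$.

Inside $R\subseteq\omega_P$ one has $I\theta=aI$, so $I/aI$ is a submodule of
$\omega_P/I\theta$. As $I$ is isomorphic to $I\theta$, a length count shows
that $I/aI$ vanishes at the minimal primes of $P$. Hence $I=aI$, so $a$ is a
unit by Nakayama's Lemma. By symmetry, $b$ is a unit.

Now $\psi(w)=b^{-1}\varphi(aw)$ defines an isomorphism $(0:_RI)\to(0:_SJ)$.
The ideal $V=\ann_P\theta$ consists of the pairs $(w,\psi(w))$ that lie in
$P$, so $Q=Q_\psi$.
\end{proof}

It remains to let $R$ and $S$ vary. In the next result they are arbitrary
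local rings.

\begin{theorem}\label{converse}
Assume that the diagram \eqref{diagram} is full, $T$ is Cohen-Macaulay, and
$V$ is a canonical module for $T$. The ring $R\#_TS$ is Gorenstein if and only
if $R$ and $S$ are Gorenstein of the same dimension as $T$.
\end{theorem}

\begin{proof}
The ``if'' part is \cite[2.8]{AAM}, so assume that $Q$ is Gorenstein.

First we prove $\dim T=d$. Set $e=\eR\iR$. In $Q$ one has $I\cap J\cong\Ker e$
and $Q/(I+J)\cong T/e(V)$. If $\Ker e\ne0$, then the Cohen-Macaulay modules
$Q$ and $V$ have a common non-zero submodule, so their dimensions are equal.

Suppose $\Ker e=0$. The modules $V$ and $T$ have the same length at each
minimal prime of $T$, so $\dim T/e(V)<\dim T$. The Depth Lemma then gives
$\dim T/e(V)=\dim T-1$. By \ref{full}, the annihilator of $I+J$ in $Q$ is
$I\cap J=0$, so this ideal has positive grade. If the grade were at least $2$,
then the local ring $Q$ would decompose as
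\[
Q\cong\Hom_Q(I\oplus J,Q)=\Hom_Q(I,Q)\oplus\Hom_Q(J,Q)\,,
\]
with both summands non-zero. Thus $\dim Q/(I+J)=d-1$, and again $\dim T=d$.

The exact sequences $0\to V\to P\to Q\to0$ and $0\to P\to R\oplus S\to T\to0$
now show that $P$, $R$, and $S$ are Cohen-Macaulay of dimension $d$. They
also show that $\HH^d(V)\to\HH^d(R)\oplus\HH^d(S)$ is injective. Its source is
the injective hull of $k$ over $T$, so one of the two components is
injective. Therefore one of the rings $R/V=Q/J$ and $S/V=Q/I$ is
Cohen-Macaulay of dimension $d$. The ideals $I$ and $J$ are the annihilators
of each other in the Gorenstein ring $Q$, so both rings have this property, by
\cite[1.3]{PS}. Moreover, $I=(0:_QJ)$ is a canonical module for $R/V$.

Let overbars denote reduction modulo a system of parameters of $P$. Such a
system is regular on $R$, $T$, and $R/V$, so $\ov I$ and $\ov V$ are ideals of
$\ov R$. The module $\ov I$ is canonical, hence faithful, over $\ov R/\ov V$.
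This gives $\soc\ov R\subseteq(0:\ov I)=\ov V$. The module $\ov V$ is
canonical over $\ov T$, so it has a simple socle. Thus, $R$ is Gorenstein, and
by symmetry so is $S$.
\end{proof}

\section{Examples}

The first two examples use face rings. Connected sums of such rings were
studied by Matsumura and Moore \cite{MM}.

\begin{subsec}\label{face}
Let $A$, $B$, $C$ be pure simplicial complexes of the same dimension, any two
of which meet in the same subcomplex $\Sigma$ of smaller dimension. Write
$k[-]$ for the face ring, localized at its homogeneous maximal ideal. Set
\[
R=k[A\cup C]\,,\quad S=k[B\cup C]\,,\quad\text{and}\quad T=k[C]\,,
\]
and let $V$ be generated by the monomials of the faces of $C$ that are not in
$\Sigma$. In the reduced ring $R$ the ideals $I$ and $V$ are the
intersections of complementary sets of minimal primes. The same holds for $J$
and $V$ in $S$. Thus, the diagram is full, and $R\#_TS=k[A\cup B]$.

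Let $\Delta$ triangulate a closed connected $n$-manifold. The ring $k[\Delta]$
is Cohen-Macaulay if and only if $\widetilde\HH_i(\Delta;k)=0$ for $i<n$. It is
Gorenstein if and only if, in addition, $\widetilde\HH_n(\Delta;k)\ne0$; see
\cite[5.3.9, 5.6.2]{BH}.
\end{subsec}

\begin{example}\label{lens}
Let $\Sigma$ be a torus, let $\alpha,\gamma$ be a basis of
$\HH_1(\Sigma;\mathbb Z)$, and let $m$ be a positive integer. Attach to $\Sigma$
solid tori $A$, $B$, $C$ with meridians $\alpha$, $\alpha+m\gamma$, $\gamma$,
and triangulate. Both $A\cup C$ and $B\cup C$ are $3$-spheres, so $R$ and $S$
are Gorenstein of dimension $4$. By Hochster's formula \cite[5.3.8]{BH}, the
ring $T$ has depth $2$ and is Cohen-Macaulay on the punctured spectrum.

The manifold $A\cup B$ is a lens space with first homology group
$\mathbb Z/m$. Thus, $R\#_TS$ is Gorenstein if and only if $m\ne0$ in $k$.

When $m=0$ in $k$, the conditions in Theorem \ref{codim2} fail. When $m\ne0$
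in $k$, they hold although $T$ is not Cohen-Macaulay. In particular, the
inequality in Corollary \ref{half} has to be strict.
\end{example}

\begin{example}\label{plane}
Let $\Sigma$ be a wedge of two oriented circles $\alpha$ and $\beta$. Form $A$
by attaching a disc along $\alpha\beta$, and $B$ by attaching a disc along
$\alpha\beta^{-1}$. Form $C$ by attaching one disc along $\alpha$ and another
along $\beta$, and triangulate.

In each of the three pairwise unions the link of the wedge point is a single
circle, so these unions are closed surfaces. Their Euler characteristics show
that $A\cup C$ and $B\cup C$ are spheres and that $A\cup B$ is a projective
plane.

If $k$ does not have characteristic $2$, then $R\#_TS$ is Cohen-Macaulay but
not Gorenstein. The ring $T$ is reduced and equidimensional, so it is
Cohen-Macaulay in codimension one. Thus, the number $2$ in Theorem
\ref{codim2} cannot be lowered, and orientability cannot be omitted from
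Theorem \ref{main}.
\end{example}

In general an orientation has poles.

\begin{example}
For $R=k[\![x]\!]$, $S=k[\![y]\!]$, $T=k$, and $V=0$, one has
$Q=k[\![x,y]\!]/(xy)$. Condition \eqref{fullO3} forces $f$ and $g$ to have
simple poles. The pair $(1/x,1/y)$ is an orientation when $\varphi$ is chosen
to match the two polar parts.
\end{example}

Next come rings that do not fit into any full diagram.

\begin{example}
Let $T$ be $k[x]/(x^2)$ or $k[\![x]\!]$, and set
\[
R=T[y]/(y^3-xy)\quad\text{and}\quad S=T[z]/(z^3)\,,
\]
with $I=(y)$ and $J=(z)$. One has $(0:I)=(y^2-x)$ and $(0:J)=(z^2)$, so the
image of every $\delta_\varphi$ is $(x)$. Thus, \cite[2.8]{AAM} does not
apply.

For $T=k[x]/(x^2)$, Theorem \ref{classification} produces the Gorenstein ring
\[
k[x,y,z]/(x^2,\ yz,\ y^3-xy,\ z^3,\ xy^2-xz^2)\,.
\]
For $T=k[\![x]\!]$, it shows that no sum along annihilator ideals is
Gorenstein.
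\end{example}

Theorem \ref{converse} fails for diagrams that are not full.

\begin{example}
Set $A=k[\![t]\!]$, and consider the canonical surjections
\[
R=A[z]/(z^3)\lra T=A[z]/(z^2)\longleftarrow S=A[y,z]/(yz,\,y^3,\,z^2+ty^2)\,.
\]
The ring $S$ is free over $A$ on $1,y,y^2,z$. Take $V=T$, with $\iR(1)=z$ and
$\iS(1)=z$. The sum $R\#_TS\cong A[y]/(y^3)$ is Gorenstein. The ring $S$ is
not, because the socle of $S/tS$ contains both $y^2$ and $z$.
\end{example}

\section{Complete intersections}

Over a regular ring $T$, the complete intersection sums are found in
\cite[8.3]{AAM} by means of homotopy Lie algebras. Over other rings some
restriction is needed, since every graded artinian Gorenstein algebra is a
non-trivial connected sum; see \cite[5.6]{IMMSW} and the comments following
it. We impose a restriction only on the generators of $I$ and $J$.

\begin{theorem}\label{ci}
Let $R$ and $S$ be Gorenstein of dimension $d$, let the diagram
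\eqref{diagram} be full, and assume
\begin{equation}\label{linear}
I\cap(\fr^2+V)=\fr I\quad\text{and}\quad J\cap(\fs^2+V)=\fs J\,.
\end{equation}
The ring $R\#_TS$ is a complete intersection if and only if $I$ and $J$ are
principal and $R/V$ is a complete intersection.
\end{theorem}

\begin{proof}
We may assume that the rings are complete. Let $x_1,\dots,x_a$ and
$y_1,\dots,y_b$ be minimal generating sets of $I$ and $J$; by \ref{full}, one
has $a,b\ge1$. By \eqref{linear}, the $x_i$ are linearly independent modulo
$\fq^2+J$, and the $y_j$ are linearly independent modulo $\fq^2+I$. Together
they are therefore linearly independent modulo $\fq^2$.

Write $Q=B/\fc$ with $(B,\fb)$ regular and $\fc\subseteq\fb^2$, and lift these
elements to part of a regular system of parameters of $B$. The products
$x_iy_j$ lie in $\fc$. They are linearly independent modulo
$\fb^3\supseteq\fb\fc$, so they are part of a minimal generating set of $\fc$.
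Set $n=\dim B-d-1$. Note that $\dim R/V=d$, because $I$ is an $R/V$-module of
dimension $d$.

If $Q$ is a complete intersection, then the $x_iy_j$ form a regular sequence.
No two of them can have a common factor, so $a=b=1$. Thus,
$\fc=(x_1y_1,f_1,\dots,f_n)$ for suitable $f_i$. It follows that
$R/V=B/(y_1,f_1,\dots,f_n)$ is a complete intersection.

Conversely, let $a=b=1$ and let $R/V=B/(\fc+(y_1))$ be a complete
intersection. As $B/(y_1)$ is regular, one has
$\fc+(y_1)=(y_1,f_1,\dots,f_n)$ with $f_i\in\fc$. Each element of $\fc$ is
then congruent modulo $(f_1,\dots,f_n)$ to a product $hy_1$ in $\fc$. By
\ref{full}, the element $h$ lies in $(\fc:y_1)=\fc+(x_1)$. This gives
\[
\fc=(x_1y_1,f_1,\dots,f_n)+y_1\fc\,.
\]
By Nakayama's Lemma, $\fc$ is generated by $\dim B-d$ elements.
\end{proof}

\begin{remark}
Let $T$ be regular of dimension $d$, and let $R$ and $S$ have multiplicity at
least $3$. This is the case of \cite[8.3]{AAM} that remains after the trivial
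sums are set aside.

As in the proof of that result, choose a system of parameters of $R$ that
generates $\ft$, and let $\ov R$ be the quotient. The maximal ideal of $\ov R$
is $\ov\fr=\ov I$, and $V$ maps into $\soc\ov R\subseteq\ov\fr^{\,2}$. The
isomorphism $I/\fr I\cong\ov\fr/\ov\fr^{\,2}$ thus factors through
$\fr/(\fr^2+V)$. The same applies to $S$, so \eqref{linear} holds.

Here $I$ is principal if and only if $R$ is a hypersurface ring, and in that
case its unmixed quotient $R/V$ is a complete intersection. So Theorem
\ref{ci} recovers the conclusion of \cite[8.3]{AAM}: the sum is a complete
intersection if and only if $R$ and $S$ are hypersurface rings.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al}
N.~Altafi, R.~Di Gennaro, F.~Galetto, S.~Grate, R.~M.~Mir\'o-Roig, U.~Nagel,
A.~Seceleanu, J.~Watanabe,
\emph{Betti numbers for connected sums of graded Gorenstein Artinian algebras},
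arXiv:2401.10492.

\bibitem{AAM}
H.~Ananthnarayan, L.~L.~Avramov, W.~F.~Moore,
\emph{Connected sums of Gorenstein local rings},
J. Reine Angew. Math. \textbf{667} (2012), 149--176; arXiv:1005.1304.

\bibitem{ACLY}
H.~Ananthnarayan, E.~Celikbas, J.~Laxmi, Z.~Yang,
\emph{Decomposing Gorenstein rings as connected sums}, arXiv:1406.7600.

\bibitem{BS}
M.~P.~Brodmann, R.~Y.~Sharp, \emph{Local cohomology},
Cambridge Stud. Adv. Math. \textbf{60}, Cambridge Univ. Press, 1998.

\bibitem{BH}
W.~Bruns, J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition,
Cambridge Stud. Adv. Math. \textbf{39}, Cambridge Univ. Press, 1998.

\bibitem{EGI}
N.~Endo, S.~Goto, R.~Isobe,
\emph{Almost Gorenstein rings arising from fiber products}, arXiv:1904.07051.

\bibitem{SGA}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

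\bibitem{Ha}
R.~Hartshorne, \emph{Residues and duality},
Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem{HO}
R.~Hartshorne, A.~Ogus,
\emph{On the factoriality of local rings of small embedding codimension},
Comm. Algebra \textbf{1} (1974), 415--437.

\bibitem{IMMSW}
A.~Iarrobino, P.~Macias Marques, C.~McDaniel, A.~Seceleanu, J.~Watanabe,
\emph{Cohomological blow ups of graded Artinian Gorenstein algebras along
surjective maps}, arXiv:2109.05065.

\bibitem{IMS}
A.~Iarrobino, C.~McDaniel, A.~Seceleanu,
\emph{Connected sums of graded Artinian Gorenstein algebras and Lefschetz
properties}, arXiv:1904.06297.

\bibitem{MM}
T.~Matsumura, W.~F.~Moore,
\emph{Connected sums of simplicial complexes and equivariant cohomology},
arXiv:1112.0157.

\bibitem{Og1}
T.~Ogoma, \emph{Existence of dualizing complexes},
J. Math. Kyoto Univ. \textbf{24} (1984), 27--48.

\bibitem{Og2}
T.~Ogoma, \emph{Fibre products of Noetherian rings and their applications},
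Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 231--241.

\bibitem{PS}
C.~Peskine, L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I},
Invent. Math. \textbf{26} (1974), 271--302.

\bibitem{Sc}
P.~Schenzel, \emph{Notes on liaison and duality},
J. Math. Kyoto Univ. \textbf{22} (1982), 485--498.

\end{thebibliography}

\end{document}
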